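\documentclass{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Lip}{{\rm Lip\,}}

\title{Zeros of infinite order and nonunique blow-ups of harmonic functions on boundary sets of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Harmonic functions that vanish on an open part of the boundary of a domain in $\R^n$,
$n\ge3$, are considered. It is proved that, in a $C^1$ domain, the boundary zeros of
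infinite order can form a set of Hausdorff dimension $n-2$. By a theorem of Jeznach and
Tolsa, this is the largest possible value. The same dimension is attained by the points of
a given finite order $N\ge2$ at which the blow-up is not unique, which answers a question
of these authors. For Lipschitz graphs with arbitrarily small constant, the bound $n-2$ for
the dimension of the boundary singular set is shown to fail.
\end{abstract}

\section{Introduction}

In 1995, Adolfsson, Escauriaza, and Kenig~\cite{AEK} studied nonzero continuous solutions
of the problem
\begin{equation}\label{eqMain}
\Delta u=0\quad(x\in\Omega),\qquad u=0\quad(x\in\Sigma),
\end{equation}
where $\Omega\subset\R^n$ is a convex domain and $\Sigma$ is a relatively open part of
$\partial\Omega$. They proved that $u$ has no zeros of infinite order on $\Sigma$.
Adolfsson and Escauriaza~\cite{AE} and Kukavica and Nystr\"om~\cite{KN} reached the same
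conclusion for $C^1$ domains with Dini continuous normal. For such domains, Kenig and
Zhao~\cite{KZ1} showed that $u$ has a leading term at each point of $\Sigma$, which is a
homogeneous harmonic polynomial. In particular, the blow-up of $u$ is unique.

The proofs rest on the boundedness of a frequency function, which is not available without
the Dini condition. For Lipschitz domains with small constant, Tolsa~\cite{Tolsa} proved
that the normal derivative of $u$ is nonzero almost everywhere on $\Sigma$.
Gallegos~\cite{Gal} then showed that the \emph{singular set}, consisting of the points of
$\Sigma$ in every neighborhood of which $u$ changes sign, has dimension at most $n-1-c_n$
for some small $c_n>0$. Kenig and Zhao~\cite{KZ2} gave examples in which the finiteness of
the $(n-2)$-dimensional measure of the set $\{u=|\nabla u|=0\}$ is lost without the Dini
condition.

The strongest results for $C^1$ domains are due to Jeznach and Tolsa~\cite{JT}. They proved
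that the singular set has Hausdorff dimension at most $n-2$, and that the zeros of infinite
order in any compact part of $\Sigma$ have Minkowski dimension at most $n-2$. At every
other point of $\Sigma$, the frequency tends to an integer $N$, and each blow-up is a
homogeneous harmonic polynomial of degree $N$ restricted to a half-space. Two questions are
left open in~\cite{JT}: whether zeros of infinite order occur, and whether the blow-up is
unique for $N\ge2$.

We obtain the following results for every $n\ge3$.
\begin{enumerate}
\item In a $C^1$ domain, \emph{the zeros of infinite order can form a set of Hausdorff
dimension $n-2$} (Theorem~\ref{thInf}). Thus the upper bound of~\cite{JT} is sharp.
\item In a $C^1$ domain, for any $N\ge2$, there can be a set of dimension $n-2$ at each
point of which the vanishing order is $N$ and \emph{every normalized homogeneous harmonic
polynomial of degree $N$ vanishing on the tangent plane gives a blow-up}
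(Theorem~\ref{thFin}).
\item Above a Lipschitz graph with arbitrarily small constant, \emph{the singular set can
have dimension greater than $n-2$} (Theorem~\ref{thLip}).
\end{enumerate}

The following example shows how the vanishing order can be raised. Let $(\varrho,\varphi)$
be polar coordinates in the $(x_{n-1},x_n)$-plane. In the wedge $0<\varphi<\pi/\mu$,
consider the functions
\begin{equation}\label{eqModes}
\begin{aligned}
Y_1&=\varrho^{N\mu}\sin N\mu\varphi,\\
Y_2&=\varrho^{\mu}\sin\mu\varphi\sum_{0\le l\le N/2}
\frac{(-1)^l\varrho^{2l}}{4^l\,l!\,(\mu+1)\cdots(\mu+l)}\,
\frac{d^{2l}}{dx_1^{2l}}\,x_1^N .
\end{aligned}
\end{equation}
They vanish on both faces. They are harmonic, since
$\Delta(\varrho^{\mu+2l}\sin\mu\varphi)=4l(\mu+l)\varrho^{\mu+2l-2}\sin\mu\varphi$. Their
degrees of homogeneity are $N\mu$ and $N+\mu$. In the half-space ($\mu=1$), these degrees
are $N$ and $N+1$, but they coincide for $\mu=N/(N-1)$. One may therefore fold the
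half-space through the angle $\pi/N$ while following $Y_1$, replace $Y_1$ by $Y_2$, and
unfold. The degree grows by one, and the slope needed for this tends to zero as
$N\to\infty$.

Two difficulties have to be overcome. Every change of the boundary creates terms of lower
degree, and these must be removed exactly. Moreover, to reach the dimension $n-2$, this has
to be done at many interacting points at once.

The idea of passing successively through solutions of higher and higher frequency goes back
to the counterexamples of Pli\'s~\cite{Plis} and Miller~\cite{Miller} for equations with
rough coefficients. The repeated insertion of small copies of a boundary bump follows the
pattern of Wolff's snowflakes~\cite{Wolff}. Slow rotation of harmonic polynomials was used
by Badger, Engelstein, and Toro~\cite{BET} to obtain nonunique blow-ups in a two-phase free
boundary problem. We also rely on expansions near conical points~\cite{Kondr}, Hadamard's
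variational formula, and a duality argument of Runge type.

Section~\ref{secSetting} contains the notation and the model problems. In
Sec.~\ref{secTrans}, we construct boundaries that turn one homogeneous solution into
another. The results for $C^1$ domains are proved in Sec.~\ref{secC1}, and the result for
Lipschitz domains in Sec.~\ref{secLip}. The standard facts that we need are listed in the
Appendix.

\section{Setting of the Problem in Graph Domains}\label{secSetting}

\subsection{Notation and Definitions}

Throughout, $n\ge3$ and $x=(x',x_n)\in\R^n$. We identify $\R^{n-1}$ with the hyperplane
$x_n=0$. Open balls in $\R^n$ and $\R^{n-1}$ are denoted by $B(x,\rho)$ and $D(x',\rho)$,
respectively. We write $B_\rho=B(0,\rho)$ and $\Sp=\partial B_1$.

All functions $f:\R^{n-1}\to\R$ that define boundaries satisfy $\Lip f<1$. Set
$$
\Omega_f=\{x:\ x_n>f(x')\}.
$$
For an open set $U$, let $\cS(f,U)$ be the space of real continuous functions on $U$ that
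are harmonic in $U\cap\Omega_f$ and vanish on $U\setminus\Omega_f$. Put
$\cS(f)=\cS(f,\R^n)$. If $u\in\cS(f,U)$, then $|u|$ is subharmonic in $U$.

Let $\cH_N$ be the space of homogeneous harmonic polynomials of degree $N$ that are odd in
$x_n$, \emph{restricted to $x_n>0$ and extended by zero}. We norm it by
$\|Q\|^2=|B_1|^{-1}\int_{B_1}Q^2dx$. For $N\ge2$, we have $\dim\cH_N\ge2$. The function
$Z_N\in\cH_N$ given by
$$
Z_N(x)={\rm Im}\,(x_{n-1}+ix_n)^N\qquad(x_n>0)
$$
is invariant under translations along the $(n-2)$-dimensional plane
$$
L=\{x:\ x_{n-1}=x_n=0\}.
$$

\begin{definition}
Let $u\in\cS(f)$, $u\not\equiv0$, and $z\in\partial\Omega_f$. We say that $u$ has
\emph{vanishing order} $N\le\infty$ at $z$ if
$$
\lim_{\rho\to0}\frac{\log\sup_{B(z,\rho)}|u|}{\log\rho}=N.
$$
A \emph{blow-up} of $u$ at $z$ is a locally uniform limit of functions
$$
u(z+\rho_kx)\Big(|B_{\rho_k}|^{-1}\int_{B(z,\rho_k)}u^2\,dy\Big)^{-1/2},\qquad\rho_k\to0.
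$$
\end{definition}

\subsection{Model Problems}

For $0\le a<1$, consider the wedge $W_a=\{x_n>a|x_{n-1}|\}$, whose opening is
$\pi-2\arctan a$. A \emph{model} is a pair $(a,P)$, where $P\in\cS(a|x_{n-1}|)$ is nonzero
and homogeneous of positive degree.

\begin{lemma}\label{lCompare}
Let $u\in\cS(f)$, $v\in\cS(g)$, and $\Omega_f\setminus B_R=\Omega_g\setminus B_R$. If
$u-v\to0$ at infinity, then
\begin{equation}\label{eqCompare}
|u(x)-v(x)|\le4\min\{1,(R/|x|)^{n-2}\}\sup_{B_{2R}}|u|.
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\sup_{B_{2R}}|u|$ and $M=\sup_{B_R}|u-v|$. The function $|u-v|$ is subharmonic
outside $\overline{B_R}$, so it does not exceed $M(R/|x|)^{n-2}$ there. Hence
$|v|\le m+M/2$ on $\partial B_{2R}$, and therefore in $B_{2R}$. This gives $M\le2m+M/2$.
\end{proof}

\begin{lemma}\label{lExist}
Let $(a,P)$ be a model, and let $\Omega_f\setminus B_R=W_a\setminus B_R$.
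\begin{enumerate}
\item There is a unique function $u_{f,P}\in\cS(f)$ such that $u_{f,P}-P\to0$ at infinity.
Estimate~\eqref{eqCompare} holds with $u=P$ and $v=u_{f,P}$.
\item Let $a_k,P_k,f_k$ satisfy the same assumptions with the same $R$. If $f_k\to f$ and
$P_k\to P$ locally uniformly, then $u_{f_k,P_k}\to u_{f,P}$ locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness follows from the maximum principle. For $k>2R$, solve the Dirichlet problem in
$\Omega_f\cap B_k$ with the data $P$ on $\partial B_k$ and zero on $\partial\Omega_f$. The
proof of Lemma~\ref{lCompare} gives~\eqref{eqCompare} in $B_k$ for $P$ and this solution.
Lemma~\ref{lAppCompact} allows us to let $k\to\infty$. Assertion~2 follows
from~\eqref{eqCompare}, Lemma~\ref{lAppCompact}, and uniqueness.
\end{proof}

Write the Dirichlet eigenvalues of the Laplace--Beltrami operator on $W_a\cap\Sp$ as
$\nu(\nu+n-2)$, $\nu>0$. The numbers $\nu$ are called the \emph{exponents} of $W_a$. We
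extend the eigenfunctions by zero to $\Sp$. Let $V_a^\kappa$ be the span of the
eigenfunctions with $\nu<\kappa$, and let $\Pi_a^\kappa$ be the orthogonal projection of
$L_2(\Sp)$ onto $V_a^\kappa$. The $L_2$ norm of $t\in V_a^\kappa$ is denoted by $|t|$. Set
$$
J_a^{\kappa,r}u=\Pi_a^\kappa\big(u(r\,\cdot)|_\Sp\big).
$$
For a solution in $W_a\cap B_{2r}$, the equality $J_a^{\kappa,r}u=0$ means that
$u=O(|x|^\kappa)$ as $x\to0$ (Lemma~\ref{lAppExpand}).

\section{Transitions Between Homogeneous Solutions}\label{secTrans}

\subsection{Variation of the Boundary}

In this section, we deal with boundaries of the following kind.

\begin{condition}\label{condCone}
$f(x')=a|x_{n-1}|$ for large $|x'|$, and $f(x')=b|x_{n-1}|$ for $|x'|\le3r$, where $r>0$.
\end{condition}

Any finite part of the expansion of a solution at the origin can be controlled by small
smooth changes of the boundary.

\begin{lemma}\label{lControl}
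Let $(a,P)$ be a model, let Condition~$\ref{condCone}$ hold, and let $\kappa>0$. Suppose
that $f$ is affine on a ball $\omega\subset\{|x'|>3r\}$. Then there is a linear map
$t\mapsto\psi_t$ from $V_b^\kappa$ to $C_0^\infty(\omega)$ such that
\begin{equation}\label{eqControl}
J_b^{\kappa,r}(u_{f+\psi_t,P}-u_{f,P})=t+O(|t|^2)\qquad(t\to0).
\end{equation}
\end{lemma}

\begin{proof}
1. Put $u=u_{f,P}$ and $J=J_b^{\kappa,r}$. Let $\Gamma$ be the graph of $f$ over $\omega$.
Odd reflection continues $u|_{\Omega_f}$ across $\Gamma$ to a harmonic function $\tilde u$.
Since $u\not\equiv0$, the derivative $\partial_n\tilde u$ does not vanish identically on
$\Gamma$. Shrinking $\omega$, we may assume that it has no zeros on $\Gamma$.

For $\phi\in C_0^\infty(\omega)$, let $w_\phi$ be the harmonic function in $\Omega_f$ that
equals $\phi(x')$ on $\Gamma$ and vanishes on the rest of the boundary and at infinity. We
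extend it by zero outside $\overline{\Omega_f}$. If $G$ is the Green function of $\Omega_f$
and $\mathbf n$ is the inner normal, then
$$
w_\phi(x)=\int_\Gamma\partial_{\mathbf n(y)}G(x,y)\,\phi(y')\,dS_y .
$$

2. We claim that the map $\phi\mapsto Jw_\phi$ is onto $V_b^\kappa$. Let $h\in V_b^\kappa$
be orthogonal to its range. The function
$$
F(y)=\int_{W_b\cap\Sp}G(r\vartheta,y)h(\vartheta)\,d\vartheta
$$
is harmonic in the connected set $\Omega_f\setminus\overline{B_r}$ and has zero Cauchy data
on $\Gamma$. Hence $F=0$ in this set.

Let $Y$ be the finite sum of homogeneous solutions in $W_b$ such that
$Y(r\,\cdot)|_\Sp=h$. Take $\chi\in C_0^\infty(B_{3r})$ equal to one on $B_{2r}$. Then
$\chi Y\in H_0^1(\Omega_f)$. Its Laplacian in $\Omega_f$ is square integrable and is
supported in $\{2r\le|y|\le3r\}$. Representing $\chi Y$ as the Green potential of
$-\Delta(\chi Y)$, we obtain
$$
|h|^2=\int_\Sp(\chi Y)(r\vartheta)h(\vartheta)\,d\vartheta
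=-\int_{\Omega_f}F\,\Delta(\chi Y)\,dy=0.
$$
This proves the claim.

3. Choose a linear map $t\mapsto\phi_t$ with $Jw_{\phi_t}=t$, and set
$\psi_t=-\phi_t/(\partial_n\tilde u|_\Gamma)$. For small $t$, the function
$e=u_{f+\psi_t,P}-\tilde u$ is harmonic in $\Omega_{f+\psi_t}$ and tends to zero at
infinity. Its boundary values vanish except over a fixed compact subset of $\omega$. There
they are equal to
$$
-\tilde u\big(x',f(x')+\psi_t(x')\big)=\phi_t(x')+O(|t|^2),
$$
and their $C^3$ norm is $O(|t|)$. By the maximum principle and the boundary Schauder
estimates, $\nabla e$ and $\nabla w_{\phi_t}$ are $O(|t|)$ near this part of the boundary.
The two graphs are at distance $O(|t|)$ from each other. Therefore,
$e-w_{\phi_t}=O(|t|^2)$ on the boundary of $\Omega_f\cap\Omega_{f+\psi_t}$, and hence in
this domain. Applying $J$, we arrive at~\eqref{eqControl}.
\end{proof}

\begin{remark}\label{remZero}
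Denote the left-hand side of~\eqref{eqControl} by $\Phi(t)$. For every sufficiently small
$\delta>0$, we have $|\Phi(t)-t|\le\delta/2$ on the ball $|t|\le\delta$. By
Lemma~\ref{lAppBrouwer}, any continuous map of this ball to $V_b^\kappa$ that differs from
$\Phi$ by at most $\delta/2$ has a zero. In all our applications, continuity in $t$ follows
from Lemma~\ref{lExist}.
\end{remark}

\subsection{Existence of Transitions}

\begin{definition}
Let $0<\varepsilon<1$, and let $(a,P)$ and $(b,Q)$ be models, with $Q$ of degree $\nu$. An
\emph{$\varepsilon$-transition from $(a,P)$ to $(b,Q)$} is a function $f$ that satisfies
Condition~\ref{condCone} for some $r$, has $\Lip f<\varepsilon$, and is such that
\begin{equation}\label{eqTrans}
u_{f,P}(x)=cQ(x)+o(|x|^\nu)\quad(x\to0)\qquad\text{for some }c>0.
\end{equation}
\end{definition}

For $a<\varepsilon$, the function $a|x_{n-1}|$ is a transition from $(a,P)$ to itself. We
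call it \emph{trivial}.

\begin{lemma}\label{lCompose}
Let $f$ be an $\varepsilon$-transition from $(a,P)$ to $(b,Q)$, and let $g$ be an
$\varepsilon$-transition from $(b,Q)$ to $(b',Q')$. Let $\eta>0$, and let $\kappa$ exceed
the degree of $Q'$. Then there exist $\rho>0$ and an $\varepsilon$-transition $F$ from
$(a,P)$ to $(b',Q')$ such that $\sup|u_{F,P}-u_{f,P}|<\eta$ and
\begin{equation}\label{eqCompose}
u_{F,P}(x)=c\rho^\nu u_{g,Q}(x/\rho)+O(|x|^\kappa)\qquad(x\to0),
\end{equation}
where $c$ and $\nu$ are the numbers in~\eqref{eqTrans}.
\end{lemma}

\begin{proof}
1. Apply Lemma~\ref{lControl} to $g$ and $Q$, taking $\omega$ far from the origin. Fix
$\delta$ as in Remark~\ref{remZero}, so small that $g_t=g+\psi_t$ has
$\Lip g_t<\varepsilon$ for $|t|\le\delta$. Put $w_t=u_{g_t,Q}$, and choose $R$ such that
all $g_t$ equal $b|x_{n-1}|$ for $|x'|\ge R$. For small $\rho$, set
$$
F_{\rho,t}(x')=\rho g_t(x'/\rho)\quad(|x'|\le\rho R),\qquad
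F_{\rho,t}(x')=f(x')\quad(|x'|\ge\rho R).
$$
Then $\Lip F_{\rho,t}<\varepsilon$. By Lemma~\ref{lCompare} and~\eqref{eqTrans},
\begin{equation}\label{eqCompose1}
|u_{F_{\rho,t},P}-u_{f,P}|\le C\rho^\nu\min\{1,(\rho/|x|)^{n-2}\},
\end{equation}
where $C$ does not depend on $\rho$ and $t$.

2. Put $v_{\rho,t}(x)=c^{-1}\rho^{-\nu}u_{F_{\rho,t},P}(\rho x)$ and fix a large $\Lambda$.
Relations~\eqref{eqCompose1} and~\eqref{eqTrans}, together with the estimate of $w_t-Q$
from Lemma~\ref{lExist}, give
$$
|v_{\rho,t}-w_t|\le C\Lambda^{2-n}+o(1)\quad\text{on }\partial B_\Lambda\qquad(\rho\to0),
$$
uniformly in $t$. For small $\rho$, both functions belong to $\cS(g_t,B_\Lambda)$, so the
same bound holds in $B_\Lambda$. Since $\Lambda$ is arbitrary, $v_{\rho,t}\to w_t$ locally
uniformly in $x$ and uniformly in $t$.

By Remark~\ref{remZero}, for each small $\rho$ there is a $t$ with
$J_{b'}^{\kappa,r}(v_{\rho,t}-w_0)=0$. This is~\eqref{eqCompose} for $F=F_{\rho,t}$. The
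remaining assertion follows from~\eqref{eqCompose1}.
\end{proof}

\begin{lemma}\label{lPath}
Let $(a_\xi,P_\xi)$, $0\le\xi\le1$, be models such that $a_\xi$, the degree of $P_\xi$, and
$P_\xi|_\Sp\in C(\Sp)$ are continuous in $\xi$. If $a_\xi<\varepsilon$ for all $\xi$, then
there is an $\varepsilon$-transition from $(a_0,P_0)$ to $(a_1,P_1)$.
\end{lemma}

\begin{proof}
By compactness and Lemma~\ref{lCompose}, it is enough to find a transition from
$(a_\xi,P_\xi)$ to $(a_{\xi'},P_{\xi'})$ for all $\xi,\xi'$ close to a given point $\xi_*$.
Write $(a,P)=(a_{\xi_*},P_{\xi_*})$. Choose a number $\kappa$ that exceeds the degree of
$P$ and is not an exponent of $W_a$. Apply Lemma~\ref{lControl} to the trivial transition,
with $r=1$. Fix $\delta$ as in Remark~\ref{remZero}, so small that
$a+\Lip\psi_t<\varepsilon$ for $|t|\le\delta$.

Let $\chi\in C_0^\infty(\R^{n-1})$ equal one on $D(0,3)$, and set
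$$
F_t=\big(a_\xi+(a_{\xi'}-a_\xi)\chi\big)|x_{n-1}|+\psi_t,\qquad
\Psi(t)=\Pi_a^\kappa J_{a_{\xi'}}^{\kappa,1}(u_{F_t,P_\xi}-P_{\xi'}).
$$
As $\xi,\xi'\to\xi_*$, the map $\Psi$ converges to $\Phi$ uniformly on the ball
$|t|\le\delta$, by Lemmas~\ref{lExist} and~\ref{lAppExpand}. For $\xi,\xi'$ close to
$\xi_*$, it therefore has a zero $t$, and $\Lip F_t<\varepsilon$. Moreover,
$\|\Pi_a^\kappa-\Pi_{a_{\xi'}}^\kappa\|<1$, so $\Pi_a^\kappa$ is injective on
$V_{a_{\xi'}}^\kappa$. Consequently, $u_{F_t,P_\xi}=P_{\xi'}+O(|x|^\kappa)$. Since the
degree of $P_{\xi'}$ is less than $\kappa$, the function $F_t$ is a transition.
\end{proof}

\begin{lemma}\label{lRaise}
Let $N\ge2$ and $0<\varepsilon<1$. Suppose that
\begin{equation}\label{eqAlt}
\text{either}\quad N'=N,\qquad\text{or}\quad N'=N+1\ \text{ and }\
\tan\frac{\pi}{2N}<\varepsilon .
\end{equation}
Then, for any nonzero $P\in\cH_N$ and $Q\in\cH_{N'}$, there is an $\varepsilon$-transition
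from $(0,P)$ to $(0,Q)$.
\end{lemma}

\begin{proof}
The set $\cH_N\setminus\{0\}$ is path connected, so Lemma~\ref{lPath} covers the case
$N'=N$.

Let $N'=N+1$. Define $Y_1$ and $Y_2$ in $W_a$ by~\eqref{eqModes}, where $\varphi$ is
measured from the face on which $x_{n-1}>0$ and $\pi/\mu=\pi-2\arctan a$. For $a=0$, we
have $Y_1=Z_N$ and $Y_2\in\cH_{N+1}$. For $a=a_*=\tan(\pi/2N)$, we have $\mu=N/(N-1)$. At
this value, $Y_1$ and $Y_2$ have the same degree, and they are linearly independent.

Form a path of models as follows. Join $P$ to $Z_N$ in $\cH_N\setminus\{0\}$, and follow
$(a,Y_1)$ as $a$ increases to $a_*$. Join $Y_1$ to $Y_2$ by a segment. Then follow
$(a,Y_2)$ as $a$ decreases to zero, and join $Y_2$ to $Q$ in $\cH_{N+1}\setminus\{0\}$. It
remains to apply Lemma~\ref{lPath}.
\end{proof}

\subsection{Cells}

We now put the transitions in a form suitable for iteration.

\begin{definition}\label{defCell}
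Let $K>N'$ be an integer. A \emph{cell of type $(N,N',K,\varepsilon)$} consists of positive
numbers $c,r,\delta$, with $r<1/9$, and functions $g_t$ depending affinely on
$t\in V_0^K$, $|t|\le\delta$. With $w_t=u_{g_t,Z_N}$, we require that
\begin{gather}
g_t\in C_0^\infty(\{2r<|x'|<1/2\}),\qquad\Lip g_t<\varepsilon,\label{eqCell1}\\
w_0=cZ_{N'}+O(|x|^K)\qquad(x\to0),\label{eqCell2}\\
|J_0^{K,r}(w_t-w_0)-t|\le\delta/2.\label{eqCell3}
\end{gather}
The cell \emph{passes within $\eta$ of} $Q\in\cH_N$ if there are numbers $\gamma>0$ and
$0<\lambda\le\eta$ such that
\begin{equation}\label{eqCell4}
|\gamma w_t(\lambda x)-Q(x)|<\eta\qquad(|x|\le1/\eta,\ |t|\le\delta).
\end{equation}
\end{definition}

\begin{lemma}\label{lCell}
Let $N,N',\varepsilon$ be as in Lemma~$\ref{lRaise}$. For any integer $K>N'$, any $\eta>0$,
and any nonzero $Q\in\cH_N$, there is a cell of type $(N,N',K,\varepsilon)$ that passes
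within $\eta$ of $Q$.
\end{lemma}

\begin{proof}
1. Take an $\varepsilon$-transition from $(0,Z_N)$ to $(0,Q)$. By~\eqref{eqTrans}, the
corresponding solution $w$ satisfies
\begin{equation}\label{eqNear}
\max_{|x|\le1/\eta}|\gamma w(\lambda x)-Q(x)|<\eta
\end{equation}
for some $\gamma>0$ and $0<\lambda\le\eta$. This inequality is stable under small locally
uniform changes of $w$.

Using Lemma~\ref{lCompose}, compose this transition with one from $(0,Q)$ to $(0,Z_{N'})$.
Compose the result with the trivial transition of $(0,Z_{N'})$, taking $\kappa=K$. We
obtain an $\varepsilon$-transition $f$ whose solution satisfies~\eqref{eqCell2}
and~\eqref{eqNear}.

2. The function $f$ has compact support and vanishes on some ball $D(0,3r)$. Apply
Lemma~\ref{lControl} to it with $\kappa=K$, fix a small $\delta$, and let $f^*$ be a
sufficiently fine mollification of $f$. Then $f^*=0$ on $D(0,2r)$ and $\Lip f^*\le\Lip f$.
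By Lemma~\ref{lExist} and Remark~\ref{remZero}, there is a $t$ with $|t|\le\delta$ and
$$
J_0^{K,r}(u_{f^*+\psi_t,Z_N}-u_{f,Z_N})=0.
$$
Hence the smooth function $g=f^*+\psi_t$ has $\Lip g<\varepsilon$, and its solution still
satisfies~\eqref{eqCell2} and~\eqref{eqNear}.

3. Replace $g(x')$ by $\Lambda^{-1}g(\Lambda x')$, where $\Lambda>1$ is so large that the
new support lies in $D(0,1/3)$. The solution $w(x)$ is replaced by
$\Lambda^{-N}w(\Lambda x)$, which only changes $c$ and $\gamma$ and decreases $\lambda$.
Choose a new $r<1/9$ such that $g=0$ on $D(0,3r)$. Apply Lemma~\ref{lControl} once more,
with $\kappa=K$ and $\omega\subset\{1/3<|x'|<1/2\}$. For sufficiently small $\delta$, the
functions $g_t=g+\psi_t$ satisfy~\eqref{eqCell1}--\eqref{eqCell4}.
\end{proof}

\section{Exceptional Sets of Dimension $n-2$ in $C^1$ Domains}\label{secC1}

\subsection{Formulation of the Main Results}

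\begin{theorem}\label{thInf}
Let $n\ge3$ and $0<\tau<1$. There exist a compactly supported $f\in C^1(\R^{n-1})$ with
$\Lip f\le\tau$, a nonzero $u\in\cS(f)$, and a compact set $S\subset\partial\Omega_f$ of
Hausdorff dimension $n-2$ such that, for every $k$,
$$
\sup_{B(z,\rho)}|u|\le C_k\rho^k\qquad(z\in S,\ 0<\rho<1).
$$
\end{theorem}

\begin{theorem}\label{thFin}
Let $n\ge3$, $0<\tau<1$, and let $N\ge2$ be an integer. There exist a compactly supported
$f\in C^1(\R^{n-1})$ with $\Lip f\le\tau$, a nonzero $u\in\cS(f)$, and a compact set
$S\subset\partial\Omega_f$ of Hausdorff dimension $n-2$ with the following property. At
each point $z\in S$, the vanishing order of $u$ equals $N$, and every $Q\in\cH_N$ with
$\|Q\|=1$ is a blow-up of $u$.
\end{theorem}

\begin{remark}
One can restrict $u$ to a bounded $C^1$ subdomain that coincides with $\Omega_f$ in a large
ball. This gives examples in the setting of~\cite{JT}. By Theorems~1.3 and~1.4 of that
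paper, the dimension $n-2$ cannot be increased in either of our theorems. The results
of~\cite{JT} are not used in the proofs below.
\end{remark}

\subsection{Simultaneous Perturbation of the Boundary at Many Points}

Let $\nu_*>0$ be the first exponent of the cone $\{x_n>-2|x'|\}$, and put
$$
\beta=n-2+\nu_* .
$$
In this cone, there is a positive harmonic function $H$ that is homogeneous of degree
$-\beta$. We normalize it so that
\begin{equation}\label{eqBarrier}
|x|^{-\beta}\le H(x)\le C|x|^{-\beta}\qquad(x_n\ge-|x'|,\ x\ne0).
\end{equation}
The inequality $\beta>n-2$ makes the interaction of the perturbations summable.

Let $f$ have compact support, and let $u=u_{f,P_0}$ for some model $(0,P_0)$. Consider a
finite set $X\subset\R^{n-1}$, numbers $\ell,\sigma>0$, and a nonzero $P\in\cH_N$. Put
$s=\sigma\ell$. For each $q\in X$, let there be given a number $A_q>0$, a rotation $O_q$
fixing the $x_n$-axis pointwise, and a function $g^q\in C_0^\infty(D(0,1/2))$ with
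$\Lip g^q<1$.

\begin{condition}\label{condInsert}
The points of $X$ are at mutual distances at least $\ell$. For each $q\in X$, we have $f=0$
on $D(q,\ell)$ and
\begin{gather}
|A_q^{-1}u(q+sO_qx)-P(x)|\le\eta\le1\qquad(|x|\le1/\sigma),\label{eqIns1}\\
\sum_{p\in X\setminus\{q\}}A_p\,(\ell/|p-q|)^\beta\le EA_q.\label{eqIns2}
\end{gather}
\end{condition}

Set
\begin{equation}\label{eqNewf}
\hat f(x')=f(x')+\sum_{q\in X}s\,g^q\big(O_q^{-1}(x'-q)/s\big),\qquad
\hat u=u_{\hat f,P_0}.
\end{equation}
The terms have disjoint supports, so $\Lip\hat f\le\max\{\Lip f,\max_q\Lip g^q\}$.

\begin{lemma}\label{lInsert}
There are constants $\sigma_0$ and $C_*$, depending only on $n$, $E$, and $P$, with the
following property. If Condition~$\ref{condInsert}$ holds and $\sigma\le\sigma_0$, then
\begin{equation}\label{eqIns3}
|\hat u(x)-u(x)|\le C_*A_{q(x)}\qquad(x\in\R^n),
\end{equation}
where $q(x)$ is any point of $X$ nearest to $x$. Furthermore, for all $q\in X$,
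\begin{equation}\label{eqIns4}
|A_q^{-1}\hat u(q+sO_qx)-u_{g^q,P}(x)|\le\eta+C_*\sigma\qquad(|x|\le3/(4\sigma)).
\end{equation}
\end{lemma}

\begin{proof}
1. Put
$$
m=\max_{q\in X}A_q^{-1}\sup_{B(q,s)}|\hat u-u|.
$$
The domains $\Omega_f$ and $\Omega_{\hat f}$ coincide outside the balls $B(q,s)$. Since
$f(q)=0$, we have $\Omega_f\subset q+\{x_n>-|x'|\}$. By the maximum principle,
$|\hat u-u|\le m\sum_pA_pH((x-p)/s)$ in the part of $\Omega_f$ outside these balls.
Therefore,
\begin{equation}\label{eqIns5}
|\hat u(x)-u(x)|\le Cm\sum_{p\in X}A_p(1+|x-p|/s)^{-\beta}\qquad(x\in\R^n).
\end{equation}
Let $|x-q|=Rs$, where $1\le R\le3/(4\sigma)$. Then $|x-p|\ge|p-q|/4$ for $p\ne q$,
and~\eqref{eqIns2} gives
\begin{equation}\label{eqIns6}
|\hat u(x)-u(x)|\le C_1mA_qR^{-\beta},\qquad C_1=C_1(n,E).
\end{equation}

2. Choose $R_0\ge3$ with $C_1R_0^{-\beta}\le1/2$, and set $\sigma_0=3/(4R_0)$. Let $q$ be a
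point at which the maximum defining $m$ is attained. Since $|\hat u|$ is subharmonic,
\eqref{eqIns6} with $R=R_0$ implies
$$
mA_q\le2\sup_{B(q,R_0s)}|u|+mA_q/2.
$$
By~\eqref{eqIns1}, $m\le4(1+\sup_{B_{R_0}}|P|)$. Now~\eqref{eqIns3} follows
from~\eqref{eqIns5} and~\eqref{eqIns2}, because $|x-p|\ge|p-q(x)|/2$ for all $p\in X$.

3. On the sphere $|x|=3/(4\sigma)$, the left-hand side of~\eqref{eqIns4} is at most
$C\sigma^\beta+\eta+C\sigma^{n-2}$. Here we used~\eqref{eqIns6}, \eqref{eqIns1}, and
Lemma~\ref{lExist} with $R=1$. Both functions in~\eqref{eqIns4} belong to
$\cS(g^q,B_{3/(4\sigma)})$, so the maximum principle completes the proof.
\end{proof}

\subsection{Proof of the Main Results}

Fix a model $(0,P_0)$. The following condition on a quadruple $(f,X,s,A)$ is our induction
hypothesis. Its \emph{parameters} are the numbers $N,K,c,r,M$, where $r<1/9$.

\begin{condition}\label{condInd}
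The function $f$ belongs to $C_0^\infty(\R^{n-1})$, and $X\subset L$ is a finite set whose
points are at mutual distances at least $4s$. For each $p\in X$, we have $f=0$ on
$D(p,2rs)$ and
\begin{equation}\label{eqInd}
|A^{-1}u_{f,P_0}(p+sx)-cZ_N(x)|\le M|x|^K\qquad(|x|\le r).
\end{equation}
\end{condition}

For an integer $T\ge4$ and a small $\theta>0$, put
\begin{equation}\label{eqNext}
\begin{gathered}
\hat s=\theta^Ts,\qquad\hat A=c\,\theta^{NT}A,\\
\hat X=\{p+\theta^{T-1}s\,l:\ p\in X,\ l\in L\cap\mathbb Z^n,\ |l|\le\theta^{2-T}\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lStep}
Let Condition~$\ref{condInd}$ hold with $K>NT$. Consider a cell of type
$(N,N',K',\varepsilon)$ with numbers $c',r',\delta$ and functions $g_t,w_t$. There are
constants $M'$ and $C_2$, depending only on the cell, and constants $\theta_0\le r/2$ and
$C_3$, depending only on the cell, on $T$, and on the parameters $K,c,r,M$, for which the
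following holds.

If $\theta\le\theta_0$, then there are $t_q$ $(q\in\hat X)$, $|t_q|\le\delta$, such that,
for
$$
\hat f(x')=f(x')+\sum_{q\in\hat X}\hat s\,g_{t_q}\big((x'-q)/\hat s\big),
$$
the quadruple $(\hat f,\hat X,\hat s,\hat A)$ satisfies Condition~$\ref{condInd}$ with the
parameters $N',K',c',r',M'$. The functions $u=u_{f,P_0}$ and $\hat u=u_{\hat f,P_0}$
satisfy, for all $q\in\hat X$,
\begin{gather}
\sup_{\R^n}|\hat u-u|\le C_2\hat A,\qquad
\sup_{B(q,2\hat s)}|\hat u|\le C_2\hat A,\label{eqStep1}\\
|\hat A^{-1}\hat u(q+\hat sx)-w_{t_q}(x)|\le C_3\theta\qquad(|x|\le2).\label{eqStep2}
\end{gather}
\end{lemma}

\begin{proof}
1. We verify Condition~\ref{condInsert} for the set $\hat X$, with
$$
\ell=\theta^{T-1}s,\quad\sigma=\theta,\quad A_q=\hat A,\quad O_q=I,\quad P=Z_N.
$$
The points of $\hat X$ are $\ell$-separated and lie in $L$. Since $\beta>n-2$,
inequality~\eqref{eqIns2} holds with $E=E(n)$. If $q\in\hat X$ is generated by $p\in X$,
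then $B(q,\ell)\subset B(p,2\theta s)$. Hence $f=0$ on $D(q,\ell)$. The function $Z_N$ is
homogeneous and invariant under the shift by $q-p$. Therefore, \eqref{eqInd} yields
$$
|\hat A^{-1}u(q+\hat sx)-Z_N(x)|\le\frac{M(2\theta)^K}{c\,\theta^{NT}}
\le2^KMc^{-1}\theta\qquad(|x|\le1/\theta).
$$
For small $\theta$ and \emph{arbitrary} $t_q$ with $|t_q|\le\delta$, Lemma~\ref{lInsert}
gives~\eqref{eqStep2} and the first estimate in~\eqref{eqStep1}. The second estimate
follows from~\eqref{eqStep2} once $C_3\theta\le1$.

2. Consider the continuous maps
$$
\Psi_q\big((t_p)_{p\in\hat X}\big)
=J_0^{K',r'}\big(\hat A^{-1}\hat u(q+\hat s\,\cdot)-w_0\big),\qquad q\in\hat X.
$$
By~\eqref{eqCell3} and~\eqref{eqStep2},
$|\Psi_q-t_q|\le\delta/2+|\Sp|^{1/2}C_3\theta\le\delta$ for small $\theta$. This
restriction on $\theta$ does not depend on the number of points. By
Lemma~\ref{lAppBrouwer}, the $t_q$ can be chosen so that all $\Psi_q$ vanish.
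By~\eqref{eqCell2}, we then have
$$
J_0^{K',r'}\big(\hat A^{-1}\hat u(q+\hat s\,\cdot)-c'Z_{N'}\big)=0.
$$
Lemma~\ref{lAppExpand} and~\eqref{eqStep1} now give~\eqref{eqInd} for the new quadruple,
with $M'$ depending only on the cell. The rest of Condition~\ref{condInd} follows
from~\eqref{eqCell1} and the inequality $\ell\ge4\hat s$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thInf}$ and~$\ref{thFin}$]
We treat both theorems together, putting $N=\infty$ for Theorem~\ref{thInf}.

1. \emph{Choice of the cells.} If $N<\infty$, set $N_k=N$ and $\varepsilon_k=\tau/k$ for
$k\ge1$. If $N=\infty$, set $N_k=N_0+k$ and $\varepsilon_k=2\tan(\pi/2N_k)$, where $N_0$ is
so large that $\varepsilon_1\le\tau$. Put
$$
T_k=k+3,\qquad K_k=N_{k+1}T_{k+1}+1.
$$
By Lemma~\ref{lCell}, there are cells $\cC_k$ of type $(N_k,N_k,K_k,\varepsilon_k)$ and
$\cC_k^*$ of type $(N_k,N_{k+1},K_k,\varepsilon_k)$. If $N<\infty$, we take a sequence
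$Q_k$ dense in the unit sphere of $\cH_N$ and require that $\cC_k^*$ pass within $1/k$ of
$Q_k$. Let $\gamma_k$ and $\lambda_k$ be the corresponding numbers in~\eqref{eqCell4}.

Take $P_0=Z_{N_1}$. The quadruple $(f_0,X_0,s_0,A_0)=(0,\{0\},1,1)$ satisfies
Condition~\ref{condInd} with the parameters $N_1,K_1,1,1/10,0$. We apply
Lemma~\ref{lStep} in consecutive \emph{rounds}. Round $k$ consists of $m_k$ steps with the
cell $\cC_k$, followed by one step with $\cC_k^*$. All steps of this round use $T=T_k$ and
$\theta=\theta_k$.

The parameters at the beginning of a step of round $k$ are either the initial ones or are
determined by $\cC_{k-1}^*$ or $\cC_k$. In each case, $K>N_kT_k$. Thus only finitely many
constants occur in round $k$, and they do not depend on $m_1,m_2,\dots$ or on the numbers
$\theta_i$. We choose $\theta_k$ so small that, for all these constants,
\begin{equation}\label{eqTheta1}
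\theta_k\le\min\{\theta_0,\ 1/(4n),\ c\},\qquad\max\{c,M,C_2\}\le1/\theta_k .
\end{equation}
If $N<\infty$, we also require that
\begin{equation}\label{eqTheta2}
\gamma_kC_3\theta_k\le1/k,\qquad\gamma_k\theta_{k+1}\le1/k,\qquad
\theta_{k+1}\le\lambda_k/k.
\end{equation}
After all $\theta_k$ have been fixed, we choose $m_k$ such that
\begin{equation}\label{eqmk}
m_kT_k|\log\theta_k|\ge k\,T_{k+1}|\log\theta_{k+1}|.
\end{equation}

Let $(f_j,X_j,s_j,A_j)$ be the result of the $j$th step, and put $u_j=u_{f_j,P_0}$. If this
step belongs to round $k$, write $\theta(j)=\theta_k$, $T(j)=T_k$, and $N(j)=N_k$. It
follows from~\eqref{eqmk} that
\begin{equation}\label{eqSlow}
\log s_{j+1}/\log s_j\to1\qquad(j\to\infty).
\end{equation}

2. \emph{Passage to the limit.} The closed balls $\overline{B(p,s_j)}$, $p\in X_j$, are
disjoint. The balls of the next generation that are generated by $p$ lie in
$\overline{B(p,2\theta(j+1)s_j)}$. Set
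$$
S=\bigcap_j\bigcup_{p\in X_j}\overline{B(p,s_j)}\subset L.
$$
By~\eqref{eqCell1} and the inequality $\theta_0\le r/2$, the functions $f_j-f_{j-1}$ have
pairwise disjoint supports. Their $C^1$ norms tend to zero. Hence $f_j$ converges in $C^1$
to a compactly supported function $f$ with $\Lip f\le\tau$. Since $f_j=0$ on $X_j$, we have
$S\subset\partial\Omega_f$.

Write $\theta=\theta(j+1)$ and $e=N(j+1)T(j+1)\ge8$. By~\eqref{eqNext},
\eqref{eqStep1}, and~\eqref{eqTheta1},
\begin{equation}\label{eqAmp}
\theta^{e+1}\le A_{j+1}/A_j\le\theta^{e-1},\qquad
\sup|u_{j+1}-u_j|\le\theta^{e-2}A_j.
\end{equation}
Therefore, $u_j$ converges uniformly to a function $u\in\cS(f)$, and
\begin{equation}\label{eqTail}
\sup|u-u_j|\le2\theta^{e-2}A_j .
\end{equation}
The difference $u-P_0$ is bounded, so $u\not\equiv0$.

3. \emph{Dimension of $S$.} At a step with the values $\theta$ and $T$, each point
generates the same number of new points. This number is at least
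$$
(\theta^{2-T}/\sqrt n)^{n-2}\ge(\theta^{-T})^{(n-2)(1-3/T)}.
$$
Since $T(j)\to\infty$, the number of points in $X_j$ is at least $s_j^{-(n-2)+o(1)}$.
Consider the probability measure on $S$ that gives equal mass to the balls of each
generation. A ball of radius $\rho$, where $s_{j+1}\le\rho<s_j$, meets at most one ball of
generation $j$. By~\eqref{eqSlow}, its measure is at most $\rho^{n-2-o(1)}$.
Lemma~\ref{lAppMass} and the inclusion $S\subset L$ show that $S$ has dimension $n-2$.

4. \emph{Vanishing order.} By~\eqref{eqAmp},
$$
\left|\frac{\log(A_j/A_{j-1})}{\log(s_j/s_{j-1})}-N(j)\right|\le\frac1{T(j)}.
$$
The Stolz--Ces\`aro theorem gives $\log A_j/\log s_j\to N$. Let $z\in S$, and let
$p\in X_j$ be the center of the ball of generation $j$ that contains $z$. Then
$B(z,s_j)\subset B(p,2s_j)$. By~\eqref{eqStep1}, \eqref{eqTheta1}, and~\eqref{eqTail},
\begin{equation}\label{eqUpper}
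\sup_{B(z,s_j)}|u|\le2A_j/\theta(j).
\end{equation}
Relation~\eqref{eqSlow} shows that $\log\theta(j)$ and $\log\theta(j+1)$ are
$o(\log s_j)$. It also allows us to pass from the radii $s_j$ to all small radii. For
$N=\infty$, this proves Theorem~\ref{thInf}.

Let $N<\infty$, and let $\theta$ and $e$ be as in~\eqref{eqAmp}. Take a unit vector $y$
with $Z_N(y)=1$. The point $p+\theta s_jy$ lies in $B(z,s_j)$. By~\eqref{eqInd},
\eqref{eqTheta1}, and~\eqref{eqTail},
$$
A_j^{-1}u(p+\theta s_jy)\ge\theta^{N+1}-\theta^e-2\theta^{e-2}\ge\theta^{N+1}/2,
$$
because $e\ge4N$. Together with~\eqref{eqUpper} and~\eqref{eqSlow}, this shows that the
vanishing order at $z$ equals $N$.

5. \emph{Blow-ups.} Let $N<\infty$, let $j$ be the last step of round $k$, and let $z,p$ be
as above. Combining~\eqref{eqCell4}, \eqref{eqStep2}, \eqref{eqTail},
and~\eqref{eqTheta2}, we obtain
$$
|\gamma_kA_j^{-1}u(p+\lambda_ks_jx)-Q_k(x)|\le4/k\qquad(|x|\le k).
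$$
Furthermore, $|z-p|\le2\theta_{k+1}s_j\le2\lambda_ks_j/k$. Given $Q\in\cH_N$ with
$\|Q\|=1$, choose a subsequence along which $Q_k\to Q$. Along this subsequence,
$$
\gamma_kA_j^{-1}u(z+\lambda_ks_jx)\to Q(x)
$$
locally uniformly. Since $\|Q\|=1$, the normalized rescalings have the same limit. This
proves Theorem~\ref{thFin}.
\end{proof}

\section{Violation of the Dimension Bound in Lipschitz Domains}\label{secLip}

The bound $n-2$ for the singular set does not survive if the $C^1$ assumption is replaced
by smallness of the Lipschitz constant.

\begin{theorem}\label{thLip}
Let $n\ge3$ and $0<\tau<1$. There exist a function $f$ with $\Lip f\le\tau$, a function
$u\in\cS(f)$, and a compact set $S\subset\partial\Omega_f$ of Hausdorff dimension greater
than $n-2$ such that $u$ takes both signs in every neighborhood of every point of $S$.
\end{theorem}

\begin{proof}
It suffices to consider $n=3$. For $n>3$, one adds variables on which $f$ and $u$ do not
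depend and multiplies $S$ by a cube. Put $P=Z_2/2$, so that $P=x_2x_3$ for $x_3>0$. We will
repeatedly lengthen the curve on which the normal derivative vanishes by placing bumps
beside it.

The construction involves a small number $\sigma$ and a number $\rho=1/m$, where $m$ is a
large integer chosen after $\sigma$. Constants denoted by $C$ do not depend on $\sigma$, on
$\rho$, or on the step. Let $E$ be the absolute constant found in item~4 below, and let
$C_*$ be the corresponding constant of Lemma~\ref{lInsert}.

1. \emph{The bump.} Take a function
$$
g\in C_0^\infty(\{|x'|<1/2,\ x_2>1/4\}),\qquad g\ge0,\quad g\not\equiv0,\quad
\Lip g\le\tau,
$$
and put $w=u_{g,P}$. By the maximum principle, $|w-P|\le\sup g$ everywhere and $w<P$ in
$\Omega_g$. In the slab $|x_2|<1/4$, the function $w|_{x_3>0}$ extends harmonically by odd
reflection. Let $h=\partial_3w(\cdot,+0)$. Taking $\sup g$ small, we may assume that
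$h-x_2$ and its gradient are bounded by $1/100$ for $|x_2|\le1/8$.

By the Hopf lemma, $h_0=-h(0,0)>0$. On the other hand, $h(x_1,0)\to0$ as $x_1\to\infty$.
Fix $\Lambda>0$ with $|h(\Lambda,0)|\le h_0/20$, and define $c_0\in(0,1/100)$ by
$$
8c_0=(\Lambda^2+h_0^2/16)^{1/2}-\Lambda .
$$

2. \emph{The zero curve.} Suppose that
\begin{equation}\label{eqv}
v\in\cS(g,B_{3/(4\sigma)}),\qquad|v-w|\le(1+C_*)\sigma,
\end{equation}
and put $h_v=\partial_3v(\cdot,+0)$. By odd reflection and interior estimates, $h_v$ is
$C\sigma$-close to $h$ in $C^1$ on the rectangle $|x_1|\le1/(2\sigma)$, $|x_2|\le1/8$. The
third derivatives of the reflected function are bounded by $C$ in the
$(1/16)$-neighborhood of this rectangle. Hence, for small $\sigma$, the zero set of $h_v$
in the rectangle is a graph $x_2=\zeta(x_1)$, and
$$
|\zeta|\le1/50,\qquad|\zeta'|\le1/40,\qquad|\zeta''|\le C,\qquad
1/2\le\partial_2h_v\le|\nabla h_v|\le2.
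$$
In particular, $|h_v(x_1,0)|/2\le|\zeta(x_1)|\le2|h_v(x_1,0)|$. For small $\sigma$, this
gives $|\zeta(0)-\zeta(\Lambda)|\ge h_0/4$. Therefore, the part $\Gamma$ of the graph over
the interval $|x_1|\le1/(2\sigma)-2c_0$ has length at least $1/\sigma+4c_0$.

An arc of $\Gamma$ with chord $\rho/\sigma$ has length at most
$(\rho/\sigma)(1+C\rho/\sigma)$. For small $\rho$, we can thus choose $m+1$ consecutive
points $y_0,\dots,y_m\in\Gamma$ such that
\begin{equation}\label{eqChain}
|y_{i+1}-y_i|=\rho/\sigma,\qquad|y_i-y_l|\ge0.99\,|i-l|\,\rho/\sigma.
\end{equation}
We assume that $4\rho\le c_0\sigma$. Then the discs $D(y_i,\rho/\sigma)$ lie in the
rectangle
$$
R=\{|x_1|\le1/(2\sigma)-c_0,\ |x_2|\le1/8\}\subset D(0,0.6/\sigma).
$$
Let $O_i$ be the rotation about the $x_3$-axis that takes the direction of the $x_2$-axis
to that of $\nabla h_v(y_i)$. Put $\alpha_i=\rho^2|\nabla h_v(y_i)|\in[\rho^2/2,2\rho^2]$.
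For small $\rho$, Taylor's formula gives
\begin{equation}\label{eqTaylor}
|\alpha_i^{-1}v(y_i+\rho O_ix)-P(x)|\le C\rho\sigma^{-3}\le\sigma\qquad(|x|\le1/\sigma).
\end{equation}

3. \emph{Induction.} Put $\ell_j=\rho^j$ and $s_j=\sigma\ell_j$. We construct functions
$f_j$, sets $X_j$, and data $A_q,O_q$ $(q\in X_j)$ that satisfy
Condition~\ref{condInsert} with $u=u_j=u_{f_j,P}$, $\ell=\ell_j$, and $\eta=\sigma$. We
start with $f_0=0$ and the single point $q=0$, for which $A_q=\sigma^2$ and $O_q=I$.

Given the objects of generation $j$, define $f_{j+1}$ by~\eqref{eqNewf} with $g^q=g$. By
Lemma~\ref{lInsert}, each function $v(x)=A_q^{-1}u_{j+1}(q+s_jO_qx)$
satisfies~\eqref{eqv}. The \emph{children} of $q$ are the points $q+s_jO_qy_i$,
$0\le i\le m$, with the numbers $\alpha_iA_q$ and the rotations $O_qO_i$. Let $X_{j+1}$ be
the set of all children. For these points, \eqref{eqIns1} follows from~\eqref{eqTaylor}.

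Put $R_q=q+s_jO_qR$. Then $f_{j+1}=0$ on $R_q$. If $p$ is a child of $q$, then
$R_p\subset D(p,\ell_{j+1})\subset R_q$. In particular, $f_{j+1}=0$ on $D(p,\ell_{j+1})$.
We claim that
\begin{equation}\label{eqGap}
{\rm dist}\,(R_p,R_q)\ge c_0s_j\qquad(p,q\in X_j,\ p\ne q).
\end{equation}
For points with different parents, this follows by induction. For nonconsecutive children
of one parent, it follows from~\eqref{eqChain}. Let $p$ and $q$ be consecutive children.
Since $|\zeta''|\le C$, the rectangle $R_p$ lies within distance $C\rho\sigma^{-1}\ell_j$
of the shift of $R_q$ by $\ell_j$ along its long side. This shift is at distance $2c_0s_j$
from $R_q$. Thus~\eqref{eqGap} holds if $C\rho\le c_0\sigma^2$.

Since $c_0s_{j-1}\ge4\ell_j$, relations~\eqref{eqChain} and~\eqref{eqGap} show that $X_j$
is $\ell_j$-separated.

4. \emph{Verification of~\eqref{eqIns2}.} Let $q\in X_j$ and $d\ge\ell_j$. Choose $i\ge0$
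with $\rho^{j-i}\le d<\rho^{j-i-1}$, and consider the points $p\in X_j$ with $|p-q|\le d$.
By~\eqref{eqGap}, they have the same ancestor as $q$ in generation $\max\{j-i-2,0\}$.
Hence $A_p\le4^{i+2}A_q$.

The number of these points is at most an absolute constant times $2^id/\ell_j$. This is
clear for $i\ge j$, since $X_j$ has $(m+1)^j$ points. Let $i<j$. The ancestors of these
points in generation $j-i$ lie within $2d$ of $q$. By separation, those ancestors have a
bounded number of parents. By~\eqref{eqChain}, their number is therefore at most an
absolute constant times $d/\ell_{j-i}$. Each of them has
$(m+1)^i\le2^i\ell_{j-i}/\ell_j$ descendants in $X_j$.

We have $\beta>1$. If $\rho^{(\beta-1)/2}\le1/8$, then $8^i\le(d/\ell_j)^{(\beta-1)/2}$,
and so
$$
\sum_{p\in X_j,\ |p-q|\le d}A_p\le C'(d/\ell_j)^{(\beta+1)/2}A_q
$$
with an absolute constant $C'$. Summation over $d=2^l\ell_j$, $l\ge0$,
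gives~\eqref{eqIns2} with an absolute constant $E$. The induction is complete.

5. \emph{Passage to the limit.} The functions $f_j$ converge uniformly to a function $f$
with $\Lip f\le\tau$. By~\eqref{eqIns3}, $\sup|u_{j+1}-u_j|\le C(2\rho^2)^j$, so $u_j$
converges to some $u\in\cS(f)$. The compact set
$$
S=\bigcap_j\bigcup_{q\in X_j}R_q
$$
lies in $\partial\Omega_f$. Give each rectangle of generation $j$ the mass $(m+1)^{-j}$. By
\eqref{eqGap} and Lemma~\ref{lAppMass}, the dimension of $S$ is at least
$\log(m+1)/\log m>1$.

Let $q\in X_j$, $j\ge1$, and put $x^\pm=q+\ell_jO_q(0,\pm1/2,1/2)$. By~\eqref{eqIns1},
$$
\pm u_j(x^\pm)\ge\big(1/(4\sigma^2)-1\big)A_q.
$$
For $i\ge j$, any point $p\in X_i$ nearest to $x^\pm$ lies within $3\ell_j$ of $q$.
By~\eqref{eqGap}, it descends from the parent of $q$, whence
$A_p\le4(2\rho^2)^{i-j}A_q$. Summing~\eqref{eqIns3} over $i\ge j$, we find that
$|u(x^\pm)-u_j(x^\pm)|\le8C_*A_q$. Consequently, $u(x^+)>0>u(x^-)$ if $\sigma$ is small.
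Every point of $S$ lies within $2\ell_j$ of such a pair $x^\pm$ for every $j\ge1$. This
proves the theorem.
\end{proof}

\appendix
\section{Appendix}

Here we state the standard facts used above.

\subsection{Harmonic Functions in Graph Domains and Wedges}

\begin{lemma}\label{lAppCompact}
Let $\Lip f_k<1$ and $f_k\to f$ locally uniformly. Any locally uniformly bounded sequence
$u_k\in\cS(f_k,U)$ has a subsequence that converges locally uniformly in $U$ to a function
in $\cS(f,U)$.
\end{lemma}

The domains satisfy a uniform exterior cone condition. Hence the functions are locally
uniformly H\"older continuous (see~\cite[Chap.~8]{GT}), and the Arzel\`a--Ascoli theorem
applies.

\begin{lemma}[cf.~\cite{Kondr}]\label{lAppExpand}
Let $\kappa>0$.
\begin{enumerate}
\item Let $u\in\cS(a|x_{n-1}|,B_{2r})$. Then $J_a^{\kappa,r}u=0$ if and only if
$u=O(|x|^\kappa)$ as $x\to0$. In this case,
$$
|u(x)|\le C(n,\kappa)(|x|/r)^\kappa\sup_{B_r}|u|\qquad(|x|\le r).
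$$
\item If $\kappa$ is not an exponent of $W_a$, then $\|\Pi_b^\kappa-\Pi_a^\kappa\|\to0$ as
$b\to a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Separation of variables gives
$u(\rho\vartheta)=\sum_ic_i(\rho/r)^{\nu_i}\phi_i(\vartheta)$ in $L_2(\Sp)$ for
$\rho\le r$, where the $\phi_i$ are orthonormal eigenfunctions. Assertion~1 follows from
Parseval's identity and the mean value inequality for $|u|$.

A linear change of the angle $\varphi$ maps $W_a\cap\Sp$ onto $W_b\cap\Sp$, and its
distortion tends to one as $b\to a$. By the minimax principle, the eigenvalues are
continuous in $b$. By the mean value inequality and Lemma~\ref{lAppCompact}, the
homogeneous extensions of normalized eigenfunctions converge locally uniformly along
subsequences. Thus orthonormal bases of eigenfunctions in $V_b^\kappa$ converge along
subsequences to such bases in $V_a^\kappa$. This gives assertion~2.
\end{proof}

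\subsection{Zeros of Maps and Hausdorff Dimension}

\begin{lemma}\label{lAppBrouwer}
Let $V$ be a finite-dimensional Euclidean space and $X$ a finite set. Suppose that
continuous $V$-valued maps $\Psi_q$, $q\in X$, are defined on the product of the balls
$\{t_p\in V:|t_p|\le\delta\}$, $p\in X$, and satisfy $|\Psi_q(t)-t_q|\le\delta$. Then they
have a common zero.
\end{lemma}

This is Brouwer's fixed point theorem for the map $t\mapsto(t_q-\Psi_q(t))_{q\in X}$.

\begin{lemma}[see~{\cite[Chap.~4]{Falc}}]\label{lAppMass}
Let a compact set $S$ carry a probability measure such that every ball of sufficiently
small radius $\rho$ has measure at most $C\rho^d$. Then the Hausdorff dimension of $S$ is
at least $d$, and that of $S\times[0,1]^k$ is at least $d+k$.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AE} V.~Adolfsson and L.~Escauriaza, $C^{1,\alpha}$ domains and unique continuation
at the boundary, \emph{Comm. Pure Appl. Math.} \textbf{50} (1997).

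\bibitem{AEK} V.~Adolfsson, L.~Escauriaza, and C.~Kenig, Convex domains and unique
continuation at the boundary, \emph{Rev. Mat. Iberoamericana} \textbf{11} (1995).

\bibitem{BET} M.~Badger, M.~Engelstein, and T.~Toro, Slowly vanishing mean oscillations:
non-uniqueness of blow-ups in a two-phase free boundary problem, \emph{Vietnam J. Math.}
\textbf{52} (2024).

\bibitem{Falc} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and
Applications}, Wiley, Chichester, 1990.

\bibitem{Gal} J.~M.~Gallegos, Size of the zero set of solutions of elliptic PDEs near the
boundary of Lipschitz domains with small Lipschitz constant, \emph{Calc. Var. Partial
Differential Equations} \textbf{62} (2023).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{JT} C.~Jeznach and X.~Tolsa, Boundary singular set for harmonic functions in $C^1$
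domains, arXiv:2612.42592.

\bibitem{KZ1} C.~Kenig and Z.~Zhao, Expansion of harmonic functions near the boundary of
Dini domains, \emph{Rev. Mat. Iberoam.} \textbf{38} (2022).

\bibitem{KZ2} C.~Kenig and Z.~Zhao, Examples of non-Dini domains with large singular sets,
\emph{Adv. Nonlinear Stud.} \textbf{23} (2023).

\bibitem{Kondr} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in domains
with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} \textbf{16} (1967).

\bibitem{KN} I.~Kukavica and K.~Nystr\"om, Unique continuation on the boundary for Dini
domains, \emph{Proc. Amer. Math. Soc.} \textbf{126} (1998).

\bibitem{Miller} K.~Miller, Nonunique continuation for uniformly parabolic and elliptic
equations in self-adjoint divergence form with H\"older continuous coefficients,
\emph{Arch. Rational Mech. Anal.} \textbf{54} (1974).

\bibitem{Plis} A.~Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order
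differential equation, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}
\textbf{11} (1963).

\bibitem{Tolsa} X.~Tolsa, Unique continuation at the boundary for harmonic functions in
$C^1$ domains and Lipschitz domains with small constant, \emph{Comm. Pure Appl. Math.}
\textbf{76} (2023).

\bibitem{Wolff} T.~H.~Wolff, Counterexamples with harmonic gradients in $\R^3$, in
\emph{Essays on Fourier Analysis in Honor of Elias M.~Stein}, Princeton Univ. Press,
Princeton, 1995.

\end{thebibliography}

\end{document}
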